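\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A complete criterion for the loss of quasiconvexity]{A complete criterion for the loss of quasiconvexity in the periodic homogenization of viscous Hamilton-Jacobi equations}
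\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all continuous coercive functions $G$ for which the viscous Hamilton-Jacobi equation with Hamiltonian $G(p)+V(x)$ has a quasiconvex effective Hamiltonian for every periodic potential $V$. In dimensions $d\ge2$ they are exactly the convex functions, with no assumption on smoothness or growth. In dimension one they are exactly the functions that satisfy $G''+cG'\ge0$ for some constant $c$, which means convexity if the growth is subexponential. Every other $G$ on the line yields effective Hamiltonians with arbitrarily many local maxima when the viscosity is small. We also prove that, in any dimension, every nonconstant periodic Lipschitz potential destroys the quasiconvexity of some $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are interested in the shape of the effective Hamiltonian of the equation
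\begin{equation}\label{eq:HJ}
\partial_tu^\epsilon=\epsilon\sigma^2\Delta u^\epsilon+G(Du^\epsilon)+V\Big(\frac x\epsilon\Big),\quad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
where $G$ is coercive and $V$ is $1$-periodic in each coordinate. Under the usual hypotheses, $u^\epsilon$ converges as $\epsilon\downarrow0$ to a solution of $\partial_t\overline u=\Hb_V(D\overline u)$, see \cite{LPV,Evans}. Convexity always passes from $G$ to $\Hb_V$. When $\sigma=0$, so does quasiconvexity, that is, convexity of the sublevel sets \cite{DS,AS}.

Kosygina and Yilmaz \cite{KY} discovered that this can fail for $\sigma>0$. For $d=1$, they gave a condition on a $C^2$ function $G$ which ensures that $\Hb_V$ is not quasiconvex for some $V$. For each $d\ge2$, they built examples from one-dimensional ones by separating variables. Jin \cite{Jin} has since used these examples to show that stochastic homogenization can fail for quasiconvex viscous equations when $d\ge2$. For $d=1$ it does hold, with no convexity assumption, see \cite{KY2} and the account in \cite{Jin}.

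These results leave open which $G$ lose quasiconvexity. We answer this for all continuous coercive $G$, all $d\ge1$ and all $\sigma>0$. Our main result (Theorem \ref{thm:multi}) is that, when $d\ge2$, \emph{every} nonconvex $G$ has a non-quasiconvex effective Hamiltonian for some smooth periodic potential. When $d=1$, there is an explicit class of exceptions, all of which grow at least exponentially (Theorem \ref{thm:one}). For smooth generic $G$, the one-dimensional dichotomy goes back to work of Malta, Saldanha and Tomei \cite{MST} on periodic ODEs, which we discuss in Section \ref{ss:prev}. Outside the exceptional class, we prove that the sublevel sets of $\Hb_V$ can have any number of components (Theorem \ref{thm:humps}).

One can also fix the medium and vary $G$. In \cite[Section 1]{KY} it is asked which stationary ergodic media preserve quasiconvexity. For $d=1$, two sufficient conditions are known: the hill condition on the potential \cite{Y}, and a diffusion coefficient that vanishes somewhere \cite{Dav}. We settle the question for periodic potentials and constant $\sigma>0$: only constant potentials qualify (Theorem \ref{thm:potential}). We do not treat general stationary ergodic media.

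\section{Results}\label{sec:results}

\subsection{Notation and standing assumptions}

Let $\T^d=\R^d/\Z^d$ and $\T=\T^1$. We always assume that $\sigma>0$, that $V\in C(\T^d)$, and that $G\in C(\R^d)$ is coercive, i.e., $G(p)\to\infty$ as $|p|\to\infty$. For $\theta\in\R^d$ and $\phi\in C^2(\T^d)$, put
\[
\Res_\theta[\phi]=\sigma^2\Delta\phi+G(\theta+D\phi)+V .
\]
The effective Hamiltonian is
\begin{equation}\label{eq:def}
\Hb_V(\theta)=\inf_{\phi\in C^\infty(\T^d)}\max_{\T^d}\Res_\theta[\phi]=\sup_{\phi\in C^\infty(\T^d)}\min_{\T^d}\Res_\theta[\phi].
\end{equation}
The two expressions agree by Lemma \ref{lem:cell}. Whenever \eqref{eq:HJ} homogenizes, \eqref{eq:def} is the Hamiltonian of the limit equation. Indeed, $\theta\cdot x+\epsilon\phi(x/\epsilon)+t\max\Res_\theta[\phi]$ is a classical supersolution of \eqref{eq:HJ}, and it becomes a subsolution when $\max$ is replaced with $\min$. Homogenization holds, for instance, if $V$ is Lipschitz and $G$ satisfies the \emph{standard conditions}
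\begin{equation}\label{eq:standard}
C^{-1}|p|^\eta-C\le G(p)\le C(|p|^\eta+1),\qquad |G(p)-G(q)|\le C(|p|+|q|+1)^{\eta-1}|p-q|
\end{equation}
for some $C>0$ and $\eta>1$, see \cite[Appendix A]{KY}.

For a fixed $\sigma$, we study the following property of $G$:
\begin{equation}\label{eq:Q}
\Hb_V\text{ is quasiconvex for every }V\in C^\infty(\T^d).\tag{Q}
\end{equation}
By \eqref{eq:def}, $|\Hb_V-\Hb_W|\le\|V-W\|_\infty$. So \eqref{eq:Q} does not change if $V$ ranges over all continuous potentials, or only over trigonometric polynomials.

\subsection{Earlier results in one dimension}\label{ss:prev}

Theorem 2.1 of \cite{KY} takes $\sigma=1$ and $G\in C^2(\R)$. It shows that \eqref{eq:Q} fails if there are $p_1<p_2$ with $G'(p_1)<0<G'(p_2)$ and
\begin{equation}\label{eq:KY}
G''(p_1)<0,\qquad G''(p_1)G'(p_2)e^{-K}<G''(p_2)G'(p_1)e^{K},\qquad\text{where }K=\max_{[p_1,p_2]}|G'|.
\end{equation}

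When $d=1$, the points at which $\Hb_V=\lambda$ are the means of the periodic solutions of
\begin{equation}\label{eq:ODE}
\sigma^2f'+G(f)+V(x)=\lambda .
\end{equation}
This links \eqref{eq:Q} with the geometry of the operator $f\mapsto f'+G(f)$, which was studied in \cite{MST} for smooth $G$ under genericity assumptions. That paper gives a criterion for the operator to be a global fold \cite[Theorem 4.4]{MST}. It also shows that nonconvex polynomials produce singularities other than folds, while some rapidly growing nonconvex functions give global folds \cite[Corollary 4.5]{MST}. For smooth generic $G$, the substance of Theorem \ref{thm:one} below should therefore be credited to \cite{MST}. Our proof needs neither smoothness nor genericity, and its first step works in all dimensions.

A quartic $G$ for which \eqref{eq:ODE} has six periodic solutions is found numerically in \cite{MST}. If the coefficients of the polynomial may depend on $x$, the number of periodic solutions is known to be unbounded \cite{LN}.

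\subsection{Main results in one dimension}

\begin{theorem}\label{thm:one}
Let $d=1$ and $\sigma>0$. Then \eqref{eq:Q} holds if and only if there is a $c\in\R$ such that
\begin{equation}\label{eq:c}
G''+cG'\ge0\quad\text{in the sense of distributions.}
\end{equation}
If $G$ is subexponential, i.e., $\log^+G(p)=o(|p|)$, then \eqref{eq:Q} holds if and only if $G$ is convex.
\end{theorem}

\begin{remark}
For $G\in C^2(\R)$, \eqref{eq:c} holds for some $c$ exactly when $\sup_{\{G'<0\}}G''/G'\le\inf_{\{G'>0\}}G''/G'$. Thus \eqref{eq:Q} fails if and only if there are $p_1,p_2$ with
\[
G'(p_1)<0<G'(p_2)\quad\text{and}\quad G''(p_1)G'(p_2)<G''(p_2)G'(p_1).
\]
This is implied by \eqref{eq:KY}. The function $e^{-p}+2p+\sin p$ is not convex, but satisfies \eqref{eq:c} with $c=1$.
\end{remark}

We say that a function on a line has \emph{$N$ humps} if, for some $\lambda$ and some $\theta_0<\dots<\theta_{2N}$, its value at $\theta_j$ is less than $\lambda$ for even $j$ and greater than $\lambda$ for odd $j$. One of its sublevel sets then has at least $N+1$ components.

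\begin{theorem}\label{thm:humps}
Let $d=1$, and suppose that \eqref{eq:c} fails for every $c$. For each $N\ge1$ there is a $\sigma_N>0$ such that, for every $\sigma\in(0,\sigma_N)$, there is a $V\in C^\infty(\T)$ for which $\Hb_V$ has $N$ humps.
\end{theorem}

By scaling, a small $\sigma$ is the same as a long period. In particular, for each nonconvex coercive polynomial $G$, the number of periodic solutions of \eqref{eq:ODE} is unbounded over all periodic $V$. The restriction to small $\sigma$ cannot be dropped, even for $N=2$.

\begin{proposition}\label{prop:quartic}
Let $G(p)=p^4-p^2+p$, which is quasiconvex but not convex. If $\sigma$ exceeds an absolute constant, then, for every Lipschitz $V$, the function $\Hb_V$ takes each value at most four times.
\end{proposition}

\subsection{Higher dimensions}

The exceptional class of Theorem \ref{thm:one} has no counterpart when $d\ge2$.

\begin{theorem}\label{thm:multi}
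Let $d\ge2$ and $\sigma>0$. A continuous coercive $G$ satisfies \eqref{eq:Q} if and only if it is convex.
\end{theorem}

\begin{corollary}\label{cor:standard}
Let $d\ge1$, and let $G$ be subexponential, as is the case under \eqref{eq:standard}. If $G$ is convex, then so is every $\Hb_V$. If not, then for every $\sigma>0$ some $\Hb_V$ is not quasiconvex, and for every $N$ and all sufficiently small $\sigma$ some $\Hb_V$ has $N$ humps along a line.
\end{corollary}

Our last result keeps the potential fixed.

\begin{theorem}\label{thm:potential}
Let $d\ge1$ and $\sigma>0$, and let $V$ be a nonconstant Lipschitz function on $\T^d$. There is a smooth radial $G$, strictly increasing in $|p|$ and satisfying \eqref{eq:standard}, for which $\Hb_V$ is not quasiconvex.
\end{theorem}

\section{Outline of the proofs}

\subsection{One dimension}

A large, rapidly oscillating potential forces a prescribed oscillation on the gradient of the corrector, and the viscous term then averages $G$ over this oscillation. Consequently, \eqref{eq:Q} implies that every average of two translates of $G$ is quasiconvex. A separation argument turns this into a three-point inequality for $G$, and \eqref{eq:c} is its infinitesimal form. Conversely, \eqref{eq:c} makes the cell problem convex in the unknown $e^{cf}$.

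For Theorem \ref{thm:humps}, we regard $V$ as a control in \eqref{eq:ODE}. We first produce maps of the form $y\pm y^3+O(y^4)$. Magnifying them and taking commutators gives the flows of all polynomial vector fields.

\subsection{Higher dimensions}

Suppose that $G(p_0+\xi)+G(p_0-\xi)<2G(p_0)$. Then $G$ plus a suitable linear function is not quasiconvex, so we would like to create a linear term by the choice of $V$.

The three-point inequality yields distant points $P$ near which $G$ decreases very steeply in all directions of an open half-space. We mix a small volume fraction of the gradient $P$ into a region $Z$. There, a test function may have a very large Laplacian, provided that its gradient stays in that half-space. We take for $Z$ a dilute array of thin discs and put sources on them. The sources are balanced by a constant outside $Z$, which plays the role of the linear term. When $d\ge2$, the field of a small disc decays away from it, so the array hardly changes the gradient elsewhere. This is the step that fails for $d=1$. The mechanism resembles the appearance of a lower-order term in perforated domains \cite{CM}.

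\section{Analysis of correctors}\label{sec:general}

In this section, $d\ge1$. The first lemma is proved in Appendix \ref{app:cell}.

\begin{lemma}\label{lem:cell}
The two expressions in \eqref{eq:def} are equal, and
\begin{equation}\label{eq:test}
\min\Res_\theta[\phi]\le\Hb_V(\theta)\le\max\Res_\theta[\phi]\quad\text{for all }\phi\in C^2(\T^d).
\end{equation}
If $G$ is locally Lipschitz and $V$ is Lipschitz, there is an $F\in C^2(\T^d)$ with $\Res_\theta[F]\equiv\Hb_V(\theta)$.
\end{lemma}

By \eqref{eq:def}, $\Hb_V$ is both upper and lower semicontinuous, and $|\Hb_V-G|\le\|V\|_\infty$. If $G$ is convex, then $\Res_\theta[\phi]$ is jointly convex in $(\theta,\phi)$, so $\Hb_V$ is convex.

The next lemma uses a perturbed test function, as in \cite{Evans}.

\begin{lemma}\label{lem:avg}
Let $k\in\Z^d\setminus\{0\}$. Let $h:\T^d\times\T\to\R$ be bounded and measurable, with $\int_0^1h(x,s)\,ds=0$ for all $x$, and with $x\mapsto h(x,\cdot)$ continuous into $L^1(\T)$. Put
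\[
\mathcal H(p,x)=\int_0^1G(p+h(x,s)k)\,ds .
\]
Given $W\in C(\T^d)$ and finitely many pairs $(\theta_j,\psi_j)\in\R^d\times C^\infty(\T^d)$, let
\[
\mathcal E_j(x)=\sigma^2\Delta\psi_j(x)+\mathcal H(\theta_j+D\psi_j(x),x)+W(x).
\]
Then, for every $\epsilon>0$, there is a $V\in C^\infty(\T^d)$ such that
\[
\min\mathcal E_j-\epsilon\le\Hb_V(\theta_j)\le\max\mathcal E_j+\epsilon\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Mollifying $h$ in $(x,s)$ preserves its bound and its zero mean, and approximates $h(x,\cdot)$ in $L^1(\T)$ uniformly in $x$. Hence we may assume that $h$ and $W$ are smooth. For a positive integer $n$, let
\[
u_n(x)=\frac1n\int_0^{nk\cdot x}h(x,s)\,ds,\qquad V=W-\sigma^2\Delta u_n .
\]
Then $u_n\in C^\infty(\T^d)$ and $Du_n=h(x,nk\cdot x)k+O(1/n)$. Take a smooth $\gamma_j(x,s)$ that is uniformly within $\epsilon/4$ of $G(\theta_j+D\psi_j(x)+h(x,s)k)$, and let $w_j\in C^\infty(\T^d\times\T)$ solve
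\[
\sigma^2|k|^2\partial_s^2w_j(x,s)=\int_0^1\gamma_j(x,r)\,dr-\gamma_j(x,s).
\]
Put $\phi_j(x)=\psi_j(x)+u_n(x)+n^{-2}w_j(x,nk\cdot x)$. As $n\to\infty$, uniformly in $x$ and with $s=nk\cdot x$,
\[
\Res_{\theta_j}[\phi_j]=\sigma^2\Delta\psi_j+W+\int_0^1\gamma_j(x,r)\,dr-\gamma_j(x,s)+G(\theta_j+D\psi_j+h(x,s)k)+o(1).
\]
The right-hand side is within $\epsilon/2+o(1)$ of $\mathcal E_j$. Now apply \eqref{eq:test}.
\end{proof}

Consider the following condition on $G$:
\begin{equation}\label{eq:T}
\alpha G(a+\cdot)+(1-\alpha)G(b+\cdot)\ \text{ is quasiconvex for all }a,b\in\R^d\text{ and }\alpha\in[0,1].\tag{T}
\end{equation}
Part (b) below is close to the aggregation of single-crossing functions in \cite{QS}.

\begin{lemma}\label{lem:three}
{\rm(a)} Property \eqref{eq:Q} implies \eqref{eq:T}.

{\rm(b)} If \eqref{eq:T} holds, then for every $\xi\ne0$ there is a $\tau\in(0,1)$ such that
\begin{equation}\label{eq:three}
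G(p)\le\tau G(p-\xi)+(1-\tau)G(p+\xi)\quad\text{for all }p\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
(a) A failure of \eqref{eq:T} is a strict inequality at three collinear points, so it survives a small change of $b$. We may thus assume that $b-a=\beta k$ with $\beta\in\R$ and $k\in\Z^d\setminus\{0\}$. Let $h(s)=-(1-\alpha)\beta$ on $[0,\alpha)$ and $h(s)=\alpha\beta$ on $[\alpha,1)$. With $\theta=\alpha a+(1-\alpha)b$,
\[
\mathcal H(\theta+q)=\alpha G(a+q)+(1-\alpha)G(b+q).
\]
Lemma \ref{lem:avg}, with $W=0$ and $\psi_j=0$, transfers the strict inequality to some $\Hb_V$.

(b) Let $v(p)=(G(p)-G(p-\xi),\,G(p)-G(p+\xi))\in\R^2$. By \eqref{eq:T}, no segment $[v(a),v(b)]$ meets the quadrant $(0,\infty)^2$. If a triangle meets this quadrant, then so does one of its sides, as one sees by moving in the direction $(1,1)$. By Carath\'eodory's theorem, the convex hull of $v(\R^d)$ is therefore disjoint from the quadrant. Separating these two convex sets gives a $\tau\in[0,1]$ with $(\tau,1-\tau)\cdot v\le0$, which is \eqref{eq:three}. If $\tau\in\{0,1\}$, then $G$ is monotone along $\Z\xi$, contrary to coercivity.
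\end{proof}

\section{The constructions in one dimension}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We first show that \eqref{eq:T} implies \eqref{eq:c}. By Lemma \ref{lem:three}(a), this gives necessity. Use \eqref{eq:three} with $\xi=\delta>0$ and $\tau=\tau_\delta$. Integrating against a nonnegative $\varphi\in C_c^\infty(\R)$ gives
\[
0\le\int G(p)\big[\tau_\delta\varphi(p+\delta)+(1-\tau_\delta)\varphi(p-\delta)-\varphi(p)\big]dp
=\Big\langle\frac{\delta^2}2G''+(1-2\tau_\delta)\delta\, G',\varphi\Big\rangle+O(\delta^3).
\]
Divide by the length of the vector $(\delta^2/2,(1-2\tau_\delta)\delta)$, and let $\delta\downarrow0$ along a sequence for which the normalized vectors converge. We obtain $\alpha G''+\beta G'\ge0$ with $\alpha\ge0$ and $\alpha^2+\beta^2=1$. Since $G$ is not monotone, $\alpha>0$, and \eqref{eq:c} follows.

Conversely, assume \eqref{eq:c}. If $c=0$, then $G$ and $\Hb_V$ are convex. If $c\ne0$, the function $\Psi(w)=wG(c^{-1}\log w)$ is convex on $(0,\infty)$. For smooth $G$, this is the identity $c^2w\Psi''(w)=(G''+cG')(c^{-1}\log w)$, and the general case follows by mollifying $G$.

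Suppose that $\Hb_V(\theta_i)<\lambda$ for $i=0,1$. By \eqref{eq:def}, there are $f_i\in C^\infty(\T)$ with means $\theta_i$ such that $\sigma^2f_i'+G(f_i)+V<\lambda$. For $w_i=e^{cf_i}$, this reads
\[
\sigma^2c^{-1}w_i'+\Psi(w_i)+(V-\lambda)w_i<0 .
\]
The same inequality holds for $w_t=(1-t)w_0+tw_1$, $t\in[0,1]$. By \eqref{eq:test}, $\Hb_V<\lambda$ at the mean of $c^{-1}\log w_t$. This mean moves continuously from $\theta_0$ to $\theta_1$, so $\Hb_V$ is quasiconvex.

Finally, \eqref{eq:c} says that $e^{cp}G'(p)$ is nondecreasing, and this function takes both signs by coercivity. If $c>0$, it follows that $G'(p)\le-\kappa e^{c|p|}$ near $-\infty$ for some $\kappa>0$. The case $c<0$ is symmetric. So a subexponential $G$ can satisfy \eqref{eq:c} only with $c=0$.
\end{proof}

\subsection{Many humps}

The argument below is a form of the saturation method of geometric control theory \cite{JK}.

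\begin{proof}[Proof of Theorem \ref{thm:humps}]
By the previous proof, \eqref{eq:T} fails. Mollify and translate a non-quasiconvex average of two translates of $G$. This gives a smooth, coercive, non-quasiconvex function
\[
g(p)=\int G(p+y)\,d\mu(y)=\int_0^1G(p+h(s))\,ds,
\]
where $\mu$ is a compactly supported probability measure with mean zero and $h$ is its quantile function. By \eqref{eq:def}, having $N$ humps is witnessed by finitely many smooth test functions. By Lemma \ref{lem:avg}, it is therefore enough to prove the theorem for $g$.

\smallskip
\textbf{Step 1: Attainable maps.}
A \emph{return map} is the time-$T$ map of $f'=-g(f)-v(x)$, for some $T>0$ and $v\in C_c^\infty((0,T))$. Compositions of return maps are return maps. Call a continuous function on an open subset of $\R$ \emph{attainable} if it is a uniform limit of return maps on each compact subset of its domain. This class is closed under composition and under locally uniform limits.

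Write $e^{tX}$ for the flow of a smooth vector field $X$ on $\R$. We use the convergence of Euler's method in the following form:
\begin{equation}\label{eq:Euler}
\text{if }Q_s(z)=z+sX(z)+o(s)\text{ as }s\downarrow0,\quad\text{then }Q_s^{\lfloor t/s\rfloor}\to e^{tX}\text{ for }t>0.
\end{equation}
The hypothesis is meant locally uniformly on $\R$, and the conclusion locally uniformly on the domain of $e^{tX}$.

Translations are attainable: let $T\to0$ with $v$ of one sign and with a fixed integral. The maps $e^{-tg}$, $t>0$, are return maps. By \eqref{eq:Euler}, $e^{tX}$ is attainable for all $t\ge0$ and all $X$ in the cone
\[
\mathcal C=\Big\{b-\sum_{i=1}^m\alpha_i\,g(\cdot+a_i):\ m\ge1,\ \alpha_i\ge0,\ a_i,b\in\R\Big\}.
\]

\smallskip
\textbf{Step 2: Neutral fields.}
Call $X\in\mathcal C$ \emph{neutral} if $X(0)=X'(0)=0$. We claim that each of $X''(0)$ and $X'''(0)$ takes both signs on neutral fields.

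If not, let $u$ be one of $\pm g''$, $\pm g'''$ such that $\sum\alpha_iu(a_i)\le0$ whenever $\alpha_i\ge0$ and $\sum\alpha_ig'(a_i)=0$. Using one point, we get $u\le0$ on $\{g'=0\}$. Using two points, we get $\sup_{\{g'>0\}}u/g'\le\inf_{\{g'<0\}}u/g'$. Hence, for some $c\in\R$, either $g''+cg'$ or $g'''+cg'$ does not change sign.

Since $g$ is coercive and not quasiconvex, $g'$ has the signs $-,+,-,+$ at four increasing points. So $e^{cp}g'$ is not monotone, and $g''+cg'$ changes sign. The same pattern gives a point where $g'>0>g'''$ and a point where $g'<0<g'''$. Thus $g'''+cg'$ changes sign if $c\le0$. If $c>0$ and $g'''+cg'$ does not change sign, then $g''+cg$ is bounded above on a half-line. Then $g''\to-\infty$ along this half-line, contrary to coercivity. The claim follows.

\smallskip
\textbf{Step 3: Cubic germs.}
For a smooth germ $P$ with $P(0)=0$ and $P'(0)>0$, let
\[
\mathsf N(P)=\frac{P''(0)}{P'(0)},\qquad \mathsf S(P)=\frac{P'''(0)}{P'(0)}-\frac32\mathsf N(P)^2 .
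\]
The chain rule gives
\[
\mathsf N(P\circ Q)=Q'(0)\mathsf N(P)+\mathsf N(Q),\qquad \mathsf S(P\circ Q)=Q'(0)^2\mathsf S(P)+\mathsf S(Q).
\]
In particular, $(\mathsf N,\mathsf S)$ is additive on germs with derivative $1$. For neutral $X$, its value at $e^{tX}$ is $t(X''(0),X'''(0))$.

Since $g'$ takes both signs, the flows of the fields $g(a)-g(\cdot+a)$ provide, for each $\lambda>0$, a smooth attainable germ $L_\lambda$ that fixes $0$ and has derivative $\lambda$ there. For neutral $X$ and $t\ge0$, the germ $L_{1/\lambda}\circ e^{tX}\circ L_\lambda$ is attainable, has derivative $1$, and satisfies
\[
(\mathsf N,\mathsf S)=(\text{a vector independent of }t)+t\big(\lambda X''(0),\lambda^2X'''(0)\big).
\]
By Step 2, the direction of the last vector can be made arbitrarily close to $(\pm1,0)$ by taking $\lambda$ small, and to $(0,\pm1)$ by taking $\lambda$ large. Four such vectors positively span $\R^2$. Composing the four germs, we obtain every value of $(\mathsf N,\mathsf S)$. The values $(0,\pm6)$ give attainable germs
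\[
P_\pm(y)=y\pm y^3+O(y^4).
\]

\smallskip
\textbf{Step 4: Magnification.}
Call a continuous $P$ \emph{attainable in the small} if the following holds for every compact subset $K$ of its domain and every $\epsilon>0$: for all sufficiently small $r>0$, there is a return map $Q$ with $|r^{-1}Q(rz)-P(z)|<\epsilon$ on $K$. This class is also closed under composition and locally uniform limits. Let $\mathcal V$ be the set of polynomials $X$ such that $e^{tX}$ is attainable in the small for all $t\in\R$.

Clearly $1\in\mathcal V$. Since $r^{-1}P_\pm(rz)=z\pm r^2z^3+O(r^3)$, \eqref{eq:Euler} with $s=r^2$ shows that $z^3\in\mathcal V$. Next, apply \eqref{eq:Euler} to
\[
e^{sX}\circ e^{sY}\qquad\text{and}\qquad e^{-\sqrt sY}\circ e^{-\sqrt sX}\circ e^{\sqrt sY}\circ e^{\sqrt sX}.
\]
This shows that $\mathcal V$ is a vector space that is closed under $[X,Y]=XY'-YX'$. As $[1,z^k]=kz^{k-1}$ and $[z^2,z^k]=(k-2)z^{k+1}$, every polynomial is in $\mathcal V$.

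Choose a polynomial with $X(j)=(-1)^j$ for $j=0,\dots,2N$, and approximate $e^{tX}$ for a small $t>0$. We get a return map $Q$ and points $y_0<\dots<y_{2N}$ with $(-1)^j(Q(y_j)-y_j)>0$.

\smallskip
\textbf{Step 5: Conclusion.}
Let $T$ and $v$ define $Q$. Put $\sigma_0^2=1/T$, and define $W\in C^\infty(\T)$ by $W(x)=v(Tx)$ on $[0,1]$. The equation $\sigma_0^2f'+g(f)+W=0$ has solutions $f_0<\dots<f_{2N}$ on $[0,1]$ with $(-1)^j(f_j(1)-f_j(0))>0$. Their means $\theta_j$ are strictly increasing.

Let $\lambda_j$ be the value at $\theta_j$ of the effective Hamiltonian for $(g,W,\sigma_0)$, and let $F_j$ be a corrector from Lemma \ref{lem:cell}. The function $w=f_j-\theta_j-F_j'$ has mean zero, so it vanishes somewhere in $[0,1]$. It solves $\sigma_0^2w'+\beta(x)w=-\lambda_j$ with a continuous $\beta$. If $\lambda_j\ge0$, an integrating factor shows that $w(0)\ge0\ge w(1)$, so $f_j(1)\le f_j(0)$. Likewise, $\lambda_j\le0$ implies $f_j(1)\ge f_j(0)$. Hence $(-1)^j\lambda_j<0$, and there are $N$ humps.

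These strict inequalities are witnessed by smooth test functions $\phi_j$, so they persist for $\sigma^2$ in an open interval $I$ around $\sigma_0^2$. Replacing $W$ and $\phi_j$ with $W(nx)$ and $\phi_j(nx)/n$, we get them for $\sigma^2\in I/n$. The union of these intervals over $n\ge1$ contains some $(0,\sigma_N^2)$.
\end{proof}

\section{The construction in higher dimensions}

Let $d\ge2$. We have seen that convexity implies \eqref{eq:Q}. Assume from now on that $G$ satisfies \eqref{eq:Q} and is not convex. We will reach a contradiction.

Since $G$ is continuous, there are $p_0,\xi$ with $G(p_0+\xi)+G(p_0-\xi)<2G(p_0)$. Also, $G=\Hb_0$ is quasiconvex, so we may assume that $G(p_0+\xi)\ge G(p_0)$ after changing the sign of $\xi$. Hence there is an $M>0$ with
\begin{equation}\label{eq:M}
G(p_0+\xi)-M<G(p_0)\quad\text{and}\quad G(p_0-\xi)+M<G(p_0).
\end{equation}

\subsection{Points of steep descent}

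\begin{lemma}\label{lem:steep}
There are a unit vector $\omega$ with $\omega\cdot\xi\ge0$ and points $P_j$ with $|P_j|\to\infty$ such that
\begin{equation}\label{eq:steep}
\frac{G(P_j+q)-G(P_j)}{|P_j|}\to-\infty\quad\text{uniformly on compact subsets of }\{q:\omega\cdot q>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:three}. By \eqref{eq:three} at $p_0$ and \eqref{eq:M},
\[
\tau M<\tau\big(G(p_0)-G(p_0-\xi)\big)\le(1-\tau)\big(G(p_0+\xi)-G(p_0)\big)<(1-\tau)M .
\]
So $\vartheta=(1-\tau)/\tau>1$. In terms of $A(p)=G(p-\xi)-G(p)$, inequality \eqref{eq:three} says that $A(p-\xi)\ge\vartheta A(p)$ for all $p$.

Fix $r>|\xi|$. By coercivity, there is an integer $J\ge1$ such that $G(y-J\xi)\ge G(y)+1$ whenever $|y|\le r$. For each such $y$, we have $A(y-i\xi)\ge1/J$ for some $0\le i<J$. Therefore $A(y-L\xi)\ge\vartheta^{L-J}/J$ for all integers $L\ge J$. Fix $L$ so large that $L|\xi|\ge2r$ and
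\begin{equation}\label{eq:A}
A>L^2|\xi|\quad\text{on the closed ball }B\text{ of radius }r\text{ centered at }z=-L\xi .
\end{equation}

Let $P$ maximize $G(p)-L^2|p-z|$ over $B$. By \eqref{eq:A}, this function is larger at $P-\xi$ than at $P$. So $P-\xi\notin B$, that is,
\[
|P-z-\xi|>r\ge|P-z| .
\]
Write $z-P=R\,\omega_r$ with $R\ge0$ and $|\omega_r|=1$. The last display gives $R>r-|\xi|$ and $\omega_r\cdot\xi>-|\xi|^2/(2R)$. Moreover, $L|\xi|/2\le|P|\le2L|\xi|$.

Let $r\to\infty$ along a sequence for which $\omega_r$ converges to some $\omega$, and let $P_j$ be the corresponding maximizers. Then $\omega\cdot\xi\ge0$, and $L$ and $|P_j|$ tend to infinity. Let $K$ be a compact set on which $\omega\cdot q\ge2\kappa>0$. Uniformly in $q\in K$,
\[
|P_j+q-z|=|R\,\omega_r-q|=R-\omega\cdot q+o(1)\le R-\kappa
\]
for large $j$. Thus $P_j+q\in B$, and maximality gives $G(P_j+q)-G(P_j)\le-\kappa L^2$. This proves \eqref{eq:steep}.
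\end{proof}

In the rest of the proof we use only \eqref{eq:M} and \eqref{eq:steep}. Both remain valid if we add a small positive multiple of $\omega$ to $\xi$. So we may assume that
\[
b:=\omega\cdot\xi>0 .
\]

\subsection{Test functions}

Let $\Gamma$ be the fundamental solution of $\Delta$ on $\R^d$, so that $D\Gamma(x)=x/(|\mathbb S^{d-1}||x|^d)$.

\begin{lemma}\label{lem:disc}
For every $\epsilon>0$, there are nonnegative $\rho_\pm\in C_c^\infty(\R^d)$ with integrals $m_\pm>0$ such that $|m_-/m_+-1|<\epsilon$, and such that the fields $E_\pm=D\Gamma*\rho_\pm$ satisfy
\[
\omega\cdot(\xi+E_+)>0\quad\text{and}\quad\omega\cdot(\xi+E_-)<0\qquad\text{on }\supp\rho_+ .
\]
\end{lemma}

\begin{proof}
Write $x=t\omega+y$ with $y\in\omega^\perp$. Then $\omega\cdot D\Gamma(x)=\frac12\operatorname{sgn}(t)\mathcal P_{|t|}(y)$, where $\mathcal P_s$ is the Poisson kernel of the half-space.

Let $B'$ be the closed unit ball of $\omega^\perp$. Choose nonnegative $\nu_\pm\in C_c^\infty(\omega^\perp)$ with $\supp\nu_+\subset B'$, $\max\nu_+<2b$, and $\nu_->2b$ on $B'$. Both can be taken as close to $2b\mathbf 1_{B'}$ in $L^1$ as we wish, so we can make the ratio of their integrals lie within $\epsilon$ of $1$. Let $\eta_+$ and $\eta_-$ be smooth probability densities supported in $(0,\delta)$ and $(\delta,2\delta)$, respectively, and put $\rho_\pm(x)=\eta_\pm(t)\nu_\pm(y)$. Then
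\[
\omega\cdot E_\pm(x)=\frac12\int\eta_\pm(s)\operatorname{sgn}(t-s)\,(\mathcal P_{|t-s|}*\nu_\pm)(y)\,ds .
\]
It follows that $|\omega\cdot E_+|\le\frac12\max\nu_+<b$ everywhere. For $x\in\supp\rho_+$ and $s\in\supp\eta_-$, we have $0<s-t<2\delta$. Since $\mathcal P_s*\nu_-\to\nu_-$ uniformly as $s\downarrow0$, we get $\omega\cdot E_-<-b$ on $\supp\rho_+$ when $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:array}
There are $\gamma>0$, functions $\psi_\pm\in C^\infty(\T^d)$ and a compact set $Z\subset\T^d$ such that $q_\pm=\pm\xi+D\psi_\pm$ satisfy
\begin{alignat}{2}
\omega\cdot q_\pm&>0&&\text{on }Z,\label{eq:onZ}\\
\sigma^2\Delta\psi_\pm+G(p_0+q_\pm)-G(p_0)&\le-\gamma\qquad&&\text{on }\T^d\setminus Z.\label{eq:offZ}
\end{alignat}
\end{lemma}

\begin{proof}
Take $\rho_\pm$ from Lemma \ref{lem:disc}, and put $M_\pm=Mm_\pm/m_+$. By \eqref{eq:M}, we can choose them so that, for some $\gamma>0$,
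\begin{equation}\label{eq:Mpm}
G(p_0\pm\xi)\mp M_\pm\le G(p_0)-2\gamma .
\end{equation}
For a large integer $n$, define $\ell>0$ by $\sigma^2n\ell^{d-1}m_+=M$. Since $d\ge2$, we have $\ell\to0$ as $n\to\infty$. All limits below are taken as $n\to\infty$.

Identify $\T^d$ with $Y=[-\frac12,\frac12)^d$, and let $S_\pm\in C^\infty(\T^d)$ solve
\[
\Delta S_\pm(y)=\ell^{-1}\rho_\pm(y/\ell)-\ell^{d-1}m_\pm,\qquad y\in Y.
\]
The Green function of the torus differs from $\Gamma$ by a function that is smooth in a neighborhood of $\overline Y$. Since $D\Gamma$ is homogeneous of degree $1-d$,
\begin{equation}\label{eq:DS}
DS_\pm(y)=E_\pm(y/\ell)+O(\ell^{d-1})\quad\text{uniformly on }Y.
\end{equation}
The fields $E_\pm$ are bounded and vanish at infinity. So $DS_\pm$ is bounded uniformly in $n$ and tends to $0$ at every $y\ne0$.

Choose $g_\pm\in C^\infty(\T^d)$ uniformly within $1/n$ of $G(p_0\pm\xi\pm DS_\pm)$. These functions are bounded uniformly in $n$, and $\int g_\pm\to G(p_0\pm\xi)$ by dominated convergence. Let $v_\pm\in C^\infty(\T^d)$ solve $\sigma^2\Delta v_\pm=\int g_\pm-g_\pm$. The gradient of the Green function is integrable, so $Dv_\pm$ is bounded uniformly in $n$. Define
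\[
\psi_\pm(x)=\pm n^{-1}S_\pm(nx)+n^{-2}v_\pm(nx).
\]
Let $y\in Y$ represent $nx$. Then $q_\pm(x)=\pm\xi\pm DS_\pm(y)+O(1/n)$. By \eqref{eq:DS} and the uniform continuity of $G$ on bounded sets, we have, uniformly in $x$,
\begin{align*}
q_\pm(x)&=\pm\big(\xi+E_\pm(y/\ell)\big)+o(1),\\
\sigma^2\Delta\psi_\pm+G(p_0+q_\pm)&=\pm\sigma^2n\ell^{-1}\rho_\pm(y/\ell)\mp M_\pm+G(p_0\pm\xi)+o(1).
\end{align*}
Let $Z=\{x:\ y/\ell\in\supp\rho_+\}$. For large $n$, the first line and Lemma \ref{lem:disc} give \eqref{eq:onZ}. In the second line, the term with $\rho_+$ vanishes outside $Z$, and the term with $\rho_-$ is nonpositive. So \eqref{eq:offZ} follows from \eqref{eq:Mpm}.
\end{proof}

\subsection{The potential}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Fix $\gamma$, $\psi_\pm$ and $Z$ as in Lemma \ref{lem:array}. By \eqref{eq:onZ}, there is a continuous $\zeta:\T^d\to[0,1]$ that equals $1$ on $Z$ and is such that
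\[
K=q_+(\supp\zeta)\cup q_-(\supp\zeta)
\]
is a compact subset of $\{q:\omega\cdot q>0\}$. After moving each $P_j$ slightly, we may assume that $P_j-p_0\in\Q^d$ and that the convergence in \eqref{eq:steep} is still uniform on $K$.

Let $\delta\in(0,\frac12)$, and let $P=P_j$ with $|P-p_0|\ge1$. Put
\[
t(x)=\frac{\delta\zeta(x)}{|P-p_0|},\qquad a(x)=p_0-\frac{t(x)}{1-t(x)}(P-p_0).
\]
Then $0\le t\le\delta$ and $|a-p_0|\le2\delta$. Write $P-p_0=\beta k$ with $k\in\Z^d$. Let $h(x,s)=\beta$ for $0\le s<t(x)$, and $h(x,s)=-\beta t(x)/(1-t(x))$ for $t(x)\le s<1$. This function satisfies the hypotheses of Lemma \ref{lem:avg}, and
\[
\mathcal H(p_0+q,x)=(1-t(x))\,G(a(x)+q)+t(x)\,G(P+q).
\]
Take $W(x)=-\mathcal H(p_0,x)$. The pair $(p_0,0)$ gives $\mathcal E_0\equiv0$, and the pairs $(p_0\pm\xi,\psi_\pm)$ give
\[
\mathcal E_\pm=\sigma^2\Delta\psi_\pm+(1-t)\big[G(a+q_\pm)-G(a)\big]+t\big[G(P+q_\pm)-G(P)\big].
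\]
Fix $\delta$ so small that the middle term is within $\gamma/2$ of $G(p_0+q_\pm)-G(p_0)$ on $\T^d$. This choice does not depend on $j$. By \eqref{eq:steep}, the last term is nonpositive on $\T^d$ for large $j$, and it tends to $-\infty$ uniformly on $Z$. Together with \eqref{eq:offZ}, this shows that $\mathcal E_\pm\le-\gamma/2$ on all of $\T^d$ when $j$ is large.

Lemma \ref{lem:avg} with $\epsilon=\gamma/8$ now gives a smooth $V$ with
\[
\Hb_V(p_0\pm\xi)\le-\frac{3\gamma}8<-\frac\gamma8\le\Hb_V(p_0).
\]
This contradicts \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Only the assertion about humps remains. A continuous nonconvex $G$ is nonconvex on some line $p_0+\R k$ with $k\in\Z^d\setminus\{0\}$. By Theorem \ref{thm:one}, $t\mapsto G(p_0+tk)$ satisfies the hypothesis of Theorem \ref{thm:humps}. Let $V(x)=W(k\cdot x)$ with $W\in C^\infty(\T)$. Test functions of the form $\phi(k\cdot x)$ show that $t\mapsto\Hb_V(p_0+tk)$ is the one-dimensional effective Hamiltonian for this restriction of $G$, with potential $W$ and with $\sigma|k|$ in place of $\sigma$.
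\end{proof}

\section{A prescribed potential}

The next proof is suggested by Ibragimov's theorem \cite{Ib}, according to which only log-concave laws preserve unimodality under convolution. We do not use that theorem directly.

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Let $\phi\in C^2(\T^d)$ solve $\sigma^2\Delta\phi=\int V-V$. Fix a radial $\beta\in C_c^\infty(\R^d)$ that is nonincreasing in $|p|$ and equals $1$ on the unit ball. For $r>0$, put
\[
\Phi_r(\theta)=\int_{\T^d}\beta\Big(\frac{\theta+D\phi(x)}r\Big)dx .
\]
We claim that $-\Phi_r$ is not quasiconvex when $r$ is small.

Let $E$ be the linear span of $S=D\phi(\T^d)$, and let $m=\dim E$. Then $m\ge1$, because $V$ is not constant. Since $\int D\phi=0$, the affine hull of $S$ is $E$. So the convex hull of $S$ has affinely independent extreme points $q_0,\dots,q_m\in S$. Write $q_i=D\phi(x_i)$. The function $\phi$ is invariant under translations in $E^\perp$. If $D^2\phi(x_i)$ were invertible on $E$, then $S$ would contain a neighborhood of $q_i$ in $E$, which is impossible. Hence $D^2\phi(x_i)\omega=0$ for some unit vector $\omega\in E$.

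Fix $A>0$, and consider the points
\[
x=x_i+s\omega+y+z,\qquad |s|\le Ar,\quad y\in E\cap\omega^\perp,\ |y|\le\frac r{2\|D^2\phi\|_\infty},\quad z\in E^\perp,\ |z|\le\frac14 .
\]
They satisfy $|D\phi(x)-q_i|\le r/2+o(r)$ as $r\to0$. For small $r$, they form a subset of $\T^d$ of measure $cAr^m$, where $c>0$ does not depend on $A$ or $r$. Since $A$ is arbitrary, $r^{-m}\Phi_r(-q_i)\to\infty$ for each $i$. If $-\Phi_r$ is quasiconvex, then $\Phi_r\ge\min_i\Phi_r(-q_i)$ on the simplex with vertices $-q_i$. But $\int_E\Phi_r=r^m\int_E\beta$, so this is impossible for small $r$. The claim follows.

Fix such an $r$, and take $\theta_1\in[\theta_0,\theta_2]$ with $\Phi_r(\theta_1)<\min\{\Phi_r(\theta_0),\Phi_r(\theta_2)\}$. Let $\chi:\R\to\R$ be smooth, convex, nondecreasing, and of slope $1$ near $+\infty$, such that $\chi(|p|^2)$ vanishes in a neighborhood of each set $\theta_j+S$. For $\delta>0$, let
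\[
G(p)=\chi(|p|^2)-\delta\beta(p/r)+\delta^2|p|^2 .
\]
This function is smooth, is strictly increasing in $|p|$, and satisfies \eqref{eq:standard} with $\eta=2$. Let $v_j\in C^2(\T^d)$ solve $\sigma^2\Delta v_j=\beta((\theta_j+D\phi)/r)-\Phi_r(\theta_j)$. Then
\[
\Res_{\theta_j}[\phi+\delta v_j]=\int V-\delta\Phi_r(\theta_j)+O(\delta^2)\quad\text{uniformly on }\T^d.
\]
By \eqref{eq:test}, $\Hb_V(\theta_1)>\max\{\Hb_V(\theta_0),\Hb_V(\theta_2)\}$ for small $\delta$.
\end{proof}

\appendix

\section{The cell problem without growth conditions}\label{app:cell}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
Let $\phi,\tilde\phi\in C^2(\T^d)$. At a maximum point of $\phi-\tilde\phi$, we have $\Res_\theta[\phi]\le\Res_\theta[\tilde\phi]$. Hence
\begin{equation}\label{eq:weak}
\min\Res_\theta[\phi]\le\max\Res_\theta[\tilde\phi].
\end{equation}

We use the following known result (\cite[Lemma 4.1]{Evans}, with the regularity recorded in \cite[Appendix B]{KY}). If $G$ is globally Lipschitz and coercive and $V$ is Lipschitz, then there is an $F\in C^2(\T^d)$ for which $\Res_\theta[F]$ is constant. We claim that
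\begin{equation}\label{eq:grad}
|\partial_iF|\le r:=\frac{\osc V}{8\sigma^2},\qquad i=1,\dots,d.
\end{equation}
The proof is by doubling variables, as in \cite{IL}. Let $2K\sigma^2>\osc V$, and consider
\[
F(x+se_i)-F(x-se_i)-Ks\big(\tfrac12-s\big),\qquad x\in\T^d,\ s\in[0,\tfrac12].
\]
This vanishes at $s=0$ and $s=\frac12$. Suppose that it has a positive maximum at $(x,s)$, and put $x^\pm=x\pm se_i$. Then $DF(x^+)=DF(x^-)$. Adding the second derivatives in $s$ and in $x_j$, $j\ne i$, we get $\Delta F(x^+)-\Delta F(x^-)\le-2K$. On the other hand, the equation gives
\[
\sigma^2\big(\Delta F(x^+)-\Delta F(x^-)\big)=V(x^-)-V(x^+)\ge-\osc V,
\]
a contradiction. So the function is nonpositive, and letting $s\downarrow0$ gives $\partial_iF\le K/4$. The same argument applies to $-e_i$, and \eqref{eq:grad} follows.

The bound \eqref{eq:grad} does not involve $G$. If $G$ is only locally Lipschitz, we modify it outside $\theta+[-r,r]^d$ to make it globally Lipschitz and coercive. The resulting $F$ makes $\Res_\theta[F]$ constant for the original $G$ too. If $G$ and $V$ are only continuous, we approximate them by smooth functions, uniformly on $\theta+[-r-1,r+1]^d$ and on $\T^d$, respectively. After mollifying the corresponding correctors, we get smooth $\phi$ for which $\osc\Res_\theta[\phi]$ is arbitrarily small. Together with \eqref{eq:weak}, this proves all of the assertions.
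\end{proof}

\section{Proof of Proposition \ref{prop:quartic}}

Suppose that $\Hb_V$ takes some value five times. By Lemma \ref{lem:cell} and a change of scale, an equation $f'+G(f)=v(x)$ has five solutions $f_1<\dots<f_5$ of period $T=\sigma^{-2}$. Below, integrals are over one period, $C$ denotes absolute constants, and brackets denote divided differences. We have
\[
G[a,b,c]=\tfrac12(a+b+c)^2+\tfrac12(a^2+b^2+c^2)-1,\qquad G[a,b,c,c']=a+b+c+c'.
\]
For distinct $i,j,k$,
\begin{equation}\label{eq:ratio}
\Big(\log\Big|\frac{f_k-f_j}{f_i-f_j}\Big|\Big)'=(f_i-f_k)\,G[f_i,f_j,f_k].
\end{equation}
Since $G[\cdot,\cdot,\cdot]\ge-1$, this derivative is bounded on one side by $|f_i-f_k|$. By periodicity,
\begin{equation}\label{eq:osc}
\osc\log\Big|\frac{f_k-f_j}{f_i-f_j}\Big|\le\int|f_i-f_k| .
\end{equation}

Put $g=f_5-f_1$, $m=\max\{|f_1|,|f_5|\}$, $I_1=\int g$ and $I_3=\int g^3$. Integrating \eqref{eq:ratio} gives
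\begin{equation}\label{eq:zero}
\int g\,G[f_1,f_j,f_5]=0,\qquad j=2,3,4.
\end{equation}
Hence $\int gm^2\le2I_1$, and so $I_3\le8I_1$. By H\"older's inequality, $I_1^3\le T^2I_3$. Thus $I_1\le3T$, and we may assume that $I_1\le1$.

Let $u=f_3-f_2$, $w=f_4-f_3$ and $\ell=f_1+f_2+f_3+f_5$. Subtracting consecutive identities in \eqref{eq:zero}, we get $\int gu\ell=0$ and $\int gw(\ell+u+w)=0$. With $\varrho=w/u$, it follows that
\[
\int gw(u+w)=-\int gw\ell\Big(1-\frac{\varrho(0)}\varrho\Big)\le C\int(u+w)\int gwm ,
\]
where we used $|\ell|\le4m$ and \eqref{eq:osc} with $j=3$. By two applications of \eqref{eq:osc}, each of the ratios $w/g$ and $(u+w)/g$ stays within a factor $e^2$ of its value at $0$. Dividing by these two values and using the Cauchy-Schwarz inequality, we obtain
\[
I_3\le CI_1\int g^2m\le CI_1I_3^{1/2}I_1^{1/2}.
\]
Therefore $I_3\le CI_1^3\le CT^2I_3$, which is impossible when $T$ is small.\qed

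\begin{thebibliography}{MST97}

\bibitem[AS13]{AS} S.~N. Armstrong and P.~E. Souganidis, Stochastic homogenization of level-set convex Hamilton-Jacobi equations, \emph{Int. Math. Res. Not.} (2013), 3420--3449.

\bibitem[CM82]{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol.~II}, Pitman, 1982.

\bibitem[Dav24]{Dav} A.~Davini, Stochastic homogenization of quasiconvex degenerate viscous HJ equations in 1d, arXiv:2402.17795.

\bibitem[DS09]{DS} A.~Davini and A.~Siconolfi, Exact and approximate correctors for stochastic Hamiltonians: the 1-dimensional case, \emph{Math. Ann.} 345 (2009), 749--782.

\bibitem[Eva92]{Evans} L.~C. Evans, Periodic homogenisation of certain fully nonlinear partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 120 (1992), 245--265.

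\bibitem[Ibr56]{Ib} I.~A. Ibragimov, On the composition of unimodal distributions, \emph{Theory Probab. Appl.} 1 (1956), 255--260.

\bibitem[IL90]{IL} H.~Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem[Jin26]{Jin} G.~Jin, Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton-Jacobi equations, arXiv:2612.01450.

\bibitem[JK81]{JK} V.~Jurdjevic and I.~Kupka, Control systems subordinated to a group action: accessibility, \emph{J. Differential Equations} 39 (1981), 186--211.

\bibitem[KY23]{KY} E.~Kosygina and A.~Yilmaz, Loss of quasiconvexity in the periodic homogenization of viscous Hamilton-Jacobi equations, arXiv:2309.09343.

\bibitem[KY24]{KY2} E.~Kosygina and A.~Yilmaz, Homogenization of nonconvex viscous Hamilton-Jacobi equations in stationary ergodic media in one dimension, arXiv:2403.15963.

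\bibitem[LN80]{LN} A.~Lins Neto, On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$, \emph{Invent. Math.} 59 (1980), 67--76.

\bibitem[LPV87]{LPV} P.-L. Lions, G.~Papanicolaou and S.~R.~S. Varadhan, Homogenization of Hamilton-Jacobi equations, unpublished manuscript, 1987.

\bibitem[MST97]{MST} I.~Malta, N.~C. Saldanha and C.~Tomei, Morin singularities and global geometry in a class of ordinary differential operators, \emph{Topol. Methods Nonlinear Anal.} 10 (1997), 137--169; arXiv:0710.1774.

\bibitem[QS12]{QS} J.~K.-H. Quah and B.~Strulovici, Aggregating the single crossing property, \emph{Econometrica} 80 (2012), 2333--2348.

\bibitem[Yil20]{Y} A.~Yilmaz, Stochastic homogenization of a class of quasiconvex viscous Hamilton-Jacobi equations in one space dimension, arXiv:2010.01719.

\end{thebibliography}

\end{document}
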